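\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introquestion}{Question}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TAu}{T_{\textnormal{Au}}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Ham}{Ham}

\begin{document}

\title{The exotic tori of Auroux and Brendel\\ fit into a fixed ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auroux and Brendel each constructed an infinite sequence of pairwise inequivalent monotone Lagrangian tori in $\C^3$. If disks of Maslov index two are given area $1$, then Brendel's construction of the $k$-th torus needs a ball of capacity greater than $k$. We prove that this growth is not intrinsic. For every $\epsilon>0$, each torus of either sequence is Hamiltonian isotopic into the ball of capacity $4+\epsilon$.

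The main step is a folding theorem for toric hypersurfaces in $\C^2$, which extends the squeezing of product tori by Hind and Opshtein.

In order to treat both sequences, we also prove that they agree up to Hamiltonian isotopy.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L\subset\C^n$ be a closed Lagrangian submanifold. This note asks how much room $L$ needs, compared with the areas of the disks that it bounds. We write $B^{2n}(R)=\{\pi|z|^2\le R\}$ for the closed ball of capacity $R$, and $\Ham(\C^n)$ for the group of compactly supported Hamiltonian diffeomorphisms.

\begin{definition}
The \emph{size} of a compact set $K\subset\C^n$ is
\[\size(K):=\inf\left\{R \,\middle|\, \phi(K)\subset B^{2n}(R)\text{ for some }\phi\in\Ham(\C^n)\right\}.\]
\end{definition}

\begin{definition}
A monotone Lagrangian torus is \emph{normalized} if the area of every disk with boundary on it is half of the Maslov index of that disk.
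\end{definition}

Cieliebak and Mohnke \cite{CM18} proved that for a Lagrangian torus in $B^{2n}(R)$, the infimum of the positive areas of disks is at most $R/n$. So a normalized torus has
\begin{equation}\label{eq:CM}
\size(L)\ge n.
\end{equation}
Equality holds for the Clifford torus and for the Chekanov torus \cite{Che96}. Upper bounds have mostly been studied for the product tori $T(a_1,\dots,a_n)$, whose factors enclose the areas $a_j$. Most notably, Hind and Opshtein \cite{HO20} showed that
\begin{equation}\label{eq:HO}
\size(T(1,x))=3\quad\text{for all }x\ge2.
\end{equation}
We consider exotic tori instead.

\paragraph{The tori of Auroux and Brendel}
The first infinite sequence of inequivalent monotone tori in a symplectic vector space is due to Auroux \cite{Aur15}. His $k$-th torus $\TAu(k)\subset\C^3$ has exactly $k+2$ classes of Maslov index two with a nonzero count of holomorphic disks. Brendel \cite{Bre25} later obtained a sequence of inequivalent monotone tori $\Upsilon_k\subset\C^3$, $k\ge2$, by symplectic reduction. We recall the two constructions in Sections \ref{sec:Auroux} and \ref{sec:Brendel}, respectively, and we scale all of these tori to be normalized.

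The torus $\Upsilon_k$ is the lift of a curve in a reduced space. It lies in the hypersurface
\begin{equation}\label{eq:ellipsoid}
\pi|z_1|^2+k\pi|z_2|^2=k+1,
\end{equation}
and it is long in the $z_1$-direction. The best bound that a choice of the curve can give is $\size(\Upsilon_k)\le k+\frac2k$, see Proposition \ref{prop:equivariant}. As a result, a given Darboux chart receives only finitely many $\Upsilon_k$ with a given area class. Brendel calls this a significant drawback of the construction \cite[Section 1.2]{Bre25}. He works around it with another family, the Hopf lifts of Vianna's tori \cite{Via16}, which have size $3$. He also shows that for $k\ge3$ the torus $\Upsilon_k$ is not equivalent to any of these lifts. His discussion leaves the following question open.

\begin{introquestion}\label{q:main}
Is the growth intrinsic? That is, are $\size(\Upsilon_k)$ and $\size(\TAu(k))$ unbounded in $k$?
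\end{introquestion}

The answer is no. Put $D(a):=B^2(a)$.

\begin{introthm}\label{thm:main}
Let $k\ge2$, let $L$ be $\Upsilon_k$ or $\TAu(k)$, and let $\epsilon>0$. There is $\phi\in\Ham(\C^3)$ such that
\[\phi(L)\subset\Big(B^4(3+\epsilon)\cap\big(D(2+\epsilon)\times D(2+\epsilon)\big)\Big)\times D(1+\epsilon).\]
In particular, $3\le\size(L)\le4$.
\end{introthm}

Auroux's examples in $\C^n$ are the products $\TAu(k)\times T(1,\dots,1)$. By Theorem \ref{thm:main} and \eqref{eq:CM}, their sizes lie between $n$ and $n+1$. The factor $D(1+\epsilon)$ in the theorem is optimal, because $L$ has displacement energy at least $1$ by \cite{Che98}. We do not determine $\size(L)$ exactly for $k\ge3$, see Section \ref{sec:questions}.

\paragraph{Folding a hypersurface}
The proof has two ingredients. The first is to choose the curve in the reduced space inside a disk of barely larger area than it encloses. Keren Yaar used this choice to bound the displacement energy of $\Upsilon_k$ \cite[Proposition 4.1]{KY25}. It places $\Upsilon_k$ in the product of $D(1+\delta)$ with a solid torus in $\C^2$, namely the part of \eqref{eq:ellipsoid} where $\pi|z_2|^2\le1+\delta$.

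The second ingredient squeezes this solid torus. For a smooth function $f\colon[0,a]\to(0,\infty)$, set
\[Q_f:=\left\{(z_1,z_2)\in\C^2\,\middle|\,\pi|z_2|^2\le a,\ \pi|z_1|^2=f(\pi|z_2|^2)\right\}.\]

\begin{introthm}\label{thm:fold}
Let $0<r\le a$ with $r<\min_{[0,a]}f$, and put $c:=\max_{[r,a]}f$. For every $\epsilon>0$ there is $\phi\in\Ham(\C^2)$ such that
\[\phi(Q_f)\subset B^4(a+c+r+\epsilon)\cap\big(D(c+r+\epsilon)\times D(a+r+\epsilon)\big).\]
\end{introthm}

The point is that the target does not depend on how large $f$ is on $[0,r)$. The hypersurface $Q_f$ is a union of product tori. Hind and Opshtein squeeze one such torus, and Hind and Zhang \cite{HZ21} squeeze paths of them by diffeomorphisms that may vary along the path. The torus $\Upsilon_k$ projects to a whole interval of these tori, so we need one diffeomorphism that serves all of them.

Our construction uses the lifting step of symplectic folding \cite{LM95,Sch05}, in the form of Guth's embedding of a punctured torus times a disk \cite{Gut08}. Hind and Kerman \cite{HK14} placed such a product in a ball of three times the capacity of the disk. We build the punctured torus around the boundary of $Q_f$, which stays fixed. The inner circles of $Q_f$ are then wound through the handle, each by its own amount.

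\paragraph{Other results}
The case of $\TAu(k)$ in Theorem \ref{thm:main} reduces to that of $\Upsilon_k$ by the next theorem. This statement was expected by Vianna \cite[Remark 1.2]{Bre25}, and Keren Yaar supported it with an analysis of holomorphic disks and posed it as a question \cite[Section 4.2]{KY25}.

\begin{introthm}\label{thm:same}
For $k\ge2$, the tori $\TAu(k)$ and $\Upsilon_k$ are Hamiltonian isotopic.
\end{introthm}

We also bound the size of Brendel's non-monotone tori, see Proposition \ref{prop:squeeze}.

\paragraph{Notations}
Let $S^1=\R/\Z$. For $\mu\ge0$ and $\theta\in S^1$ we write $[\mu,\theta]:=\sqrt{\mu/\pi}\,e^{2\pi i\theta}\in\C$. In the coordinates $z_j=[\mu_j,\theta_j]$, the Liouville form is $\lambda=\sum_j\mu_j\,d\theta_j$, and $\omega=d\lambda$. The \emph{action} of a loop is the integral of $\lambda$ over it. Hamiltonian vector fields are defined by $\iota_{X_H}\omega=-dH$.

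\section{Folding toric solid tori}\label{sec:fold}

In this section we prove Theorem \ref{thm:fold}. Set $Q:=S^1\times D(a)$, with coordinates $(\vartheta,z)$, and put $\rho:=\pi|z|^2$. The solid torus $Q_f$ is the image of
\[e_0\colon Q\to\C^2,\qquad e_0(\vartheta,z):=\big([f(\rho),\vartheta],z\big).\]
We will deform $e_0$ through embeddings that all pull $\omega$ back to the same form.

\subsection{Solid tori from families of loops}

The round circles $[f(\rho),\cdot]$ can be replaced by any immersed loops with the same actions.

\begin{lemma}\label{lem:loops}
Let $\gamma\colon[0,a]\times S^1\to\C$ be smooth, and suppose that each $\gamma(\rho,\cdot)$ is an immersed loop of action $f(\rho)$. There is a smooth function $v\colon[0,a]\times S^1\to\R$ such that
\[j(\vartheta,z):=\left(\gamma(\rho,\vartheta),\,e^{2\pi iv(\rho,\vartheta)}z\right)\]
is an immersion $Q\to\C^2$ with $j^*\omega=e_0^*\omega$. If $\gamma$ depends smoothly on a parameter, then so does $v$. If $\gamma(\rho,\vartheta)=[f(\rho),\vartheta]$ for all $\rho$ in a relatively open subset of $[0,a]$, then $v$ vanishes there.
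\end{lemma}

\begin{proof}
Write $\gamma^*\lambda=P\,d\vartheta+P'\,d\rho$, and set
\[h(\rho,\vartheta):=\int_0^\vartheta\big(P(\rho,t)-f(\rho)\big)\,dt,\qquad v:=P'-\partial_\rho h.\]
The function $h$ is periodic in $\vartheta$ by the assumption on the actions, and the last two claims follow from these formulas. We have $\gamma^*\lambda=f(\rho)\,d\vartheta+dh+v\,d\rho$. Rotating $z$ by $v$ adds $\rho\,dv$ to the Liouville form of the second factor. Therefore
\[j^*\lambda=e_0^*\lambda+dh+v\,d\rho+\rho\,dv=e_0^*\lambda+d(h+\rho v).\]
Finally, $j$ is the diffeomorphism $(\vartheta,z)\mapsto(\vartheta,e^{2\pi iv}z)$ of $Q$, which preserves $\rho$, followed by the immersion $(\vartheta,z)\mapsto(\gamma(\rho,\vartheta),z)$.
\end{proof}

\subsection{An overpass}

Fix $\eta>0$ with $r+4\eta<\min f$ and $6\eta\le\epsilon$, and put $\tau:=r+\eta$. By Lemma \ref{lem:disk}, there are a function $H\colon\C\to\R$ with complete flow $\varphi^t$ and a number $0<\kappa<\frac18$ such that
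\begin{align}
&|H|\le\tfrac12-3\kappa\quad\text{on }D(r),\label{eq:H1}\\
&\varphi^t(D(r))\subset D(a+t+2\eta)\quad\text{for }0\le t\le\tau,\label{eq:H2}\\
&\varphi^\tau(D(r))\cap D(a)=\emptyset.\label{eq:H3}
\end{align}
The following objects depend on a parameter $s>r+4\eta$.

\paragraph{The lift}
Choose a smooth $\chi\colon\R\to[0,\tau]$ with $0\le\chi'\le1$, equal to $0$ on $(-\infty,0]$ and to $\tau$ on $[\tau+\eta,\infty)$. Set
\[g_s(\mu):=\chi(\mu-2\eta)-\chi(\mu-s).\]
Then $0\le g_s\le\tau$ and $|g_s'|\le1$. The function $g_s$ equals $\tau$ on $[r+4\eta,s]$ and vanishes outside $(2\eta,s+\tau+\eta)$. Since $\chi(x)\ge x-\eta$ for $x\le\tau+\eta$, we also have
\begin{equation}\label{eq:ramp}
\mu+g_s(\mu)\le s+\tau+2\eta\quad\text{for }\mu\le s+\tau+2\eta.
\end{equation}
The time-one map of the Hamiltonian $g_s(\mu_1)H(z_2)$ is the symplectomorphism
\[F_s\big([\mu,\theta],z\big)=\left([\mu,\,\theta+g_s'(\mu)H(z)],\ \varphi^{g_s(\mu)}(z)\right)\]
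of $\C^2$. It fixes every point with $\mu\notin(2\eta,s+\tau+\eta)$.

\paragraph{The frame}
Let $N_s\subset\C$ be the set of all $[\mu,\theta]$ with $(\mu,\theta)$ in
\[\Big([\eta,\,s+\tau+2\eta]\times[-\kappa,\,\tfrac12+\kappa]\Big)\setminus\Big((2\eta,\,s+\tau+\eta)\times(\kappa,\,\tfrac12-\kappa)\Big),\]
see Figure \ref{fig:frame}. On $N_s$ we regard $\theta$ as a real number in $[-\kappa,\frac12+\kappa]$. Define
\[\Lambda_s\colon N_s\times D(r)\to\C^2\]
to be $F_s$ where $\theta\ge\frac14$, and the inclusion where $\theta\le\frac14$. The two definitions agree on the whole part of $N_s\times D(r)$ where $\kappa<\theta<\frac12-\kappa$, because $F_s$ fixes this part pointwise.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.05cm,y=3.6cm]
\fill[gray!30,even odd rule] (0.4,-0.04) rectangle (10.4,0.54) (0.7,0.04) rectangle (10.1,0.46);
\fill[red!55] (3.8,0.46) rectangle (7,0.54);
\draw (0,-0.25) rectangle (11,0.75);
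\draw[blue,very thick] (5.4,-0.25)--(5.4,0.44);
\draw[blue,very thick] (5.4,0.56)--(5.4,0.75);
\node[left] at (0,0) {$\theta=0$};
\node[left] at (0,0.5) {$\theta=\frac12$};
\draw (0.7,-0.25)--(0.7,-0.28) node[below] {\small$2\eta$};
\draw (3.8,-0.25)--(3.8,-0.28) node[below] {\small$r+4\eta$};
\draw (7,-0.25)--(7,-0.28) node[below] {\small$s$};
\draw (10.1,-0.25)--(10.1,-0.28) node[below] {\small$s+\tau+\eta$};
\node at (8.7,0.12) {$N_s$};
\end{tikzpicture}
\caption{The frame $N_s$ in the coordinates $(\mu,\theta)$. Over the red part, $\Lambda_s$ moves $D(r)$ off $D(a)$. Round circles such as the blue one therefore pass underneath.}
\label{fig:frame}
\end{figure}

\begin{lemma}\label{lem:overpass}
The map $\Lambda_s$ is injective, and its image has the following properties.
\begin{enumerate}
\item\label{it:avoid} A point of the image with $r+4\eta\le\mu_1\le s$ either has $\mu_2>a$, or has both $|\theta_1|\le\kappa$ and $\mu_2\le r$.
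\item\label{it:bounds} On the image, $\mu_1\le s+\tau+2\eta$, $\ \mu_2\le a+\tau+2\eta$, and $\mu_1+\mu_2\le a+s+\tau+4\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map preserves $\mu_1$, so we may fix $\mu_1=\mu$. If $\mu\notin(2\eta,s+\tau+\eta)$, then $\Lambda_s$ is the inclusion. Otherwise, the slice of $N_s$ consists of the two arcs $|\theta|\le\kappa$ and $|\theta-\frac12|\le\kappa$. Over the first arc $\Lambda_s$ is the inclusion. Over the second it is the injective map $F_s$, and its values have $2\kappa\le\theta_1\le1-2\kappa$ by \eqref{eq:H1}. The two images are disjoint, which proves injectivity.

If $r+4\eta\le\mu\le s$, then $g_s(\mu)=\tau$. By \eqref{eq:H3} we have $\mu_2>a$ over the second arc, and \ref{it:avoid} follows. By \eqref{eq:H2}, the whole image satisfies $\mu_2\le a+g_s(\mu_1)+2\eta$. Together with \eqref{eq:ramp}, this gives \ref{it:bounds}.
\end{proof}

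\paragraph{Winding along the frame}
Choose a smooth $\xi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eta,\infty)$. Choose a smooth $q\colon S^1\to[0,1]$ equal to $1$ on $[\kappa,\frac12-\kappa]$ and to $0$ on $[\frac12+\kappa,1-\kappa]$. Let $\psi_s^t$ be the Hamiltonian flow on $\C$ of
\[G_s([\mu,\theta]):=\big(\xi(\mu-\eta)-\xi(\mu-s-\tau-\eta)\big)\,q(\theta).\]
This function equals $1$ inside the frame and $0$ outside it. So $\psi^t_s$ preserves $N_s$, and it fixes the closure of $\C\setminus N_s$ pointwise.

We apply this flow to only one of the two arcs in which a round circle meets $N_s$. For $r+4\eta<\mu<s$ and $m\in\R$, define
\[\ell_{s,\mu,m}(\vartheta):=\begin{cases}\psi_s^{-m}([\mu,\vartheta])&\text{if }|\vartheta|\le\kappa,\\ [\mu,\vartheta]&\text{otherwise.}\end{cases}\]
The two formulas agree for $\kappa\le|\vartheta|\le\frac14$. Hence this is an immersed loop, and it depends smoothly on $(s,\mu,m)$.

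\begin{lemma}\label{lem:action}
The loop $\ell=\ell_{s,\mu,m}$ has action $\mu+m$.
\end{lemma}

\begin{proof}
This holds for $m=0$. The variation field in $m$ is $-X_{G_s}$ for $|\vartheta|\le\kappa$, and zero elsewhere. So the derivative of the action in $m$ is
\[\int_{-\kappa}^{\kappa}\ell^*dG_s=G_s([\mu,\kappa])-G_s([\mu,-\kappa])=1.\qedhere\]
\end{proof}

\subsection{The isotopy}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
Choose a smooth $f_1\colon[0,a]\to(r+4\eta,c+\eta)$ that agrees with $f$ on a neighborhood of $[r,a]$. Put $s_1:=c+\eta$, and choose $s_0>\max f$. For $u\in[0,1]$ set
\[f_u:=(1-u)f+uf_1,\qquad s_u:=(1-u)s_0+us_1.\]
Then $r+4\eta<f_u<s_u$. Consider the loops
\[\gamma_u(\rho,\cdot):=\ell_{s_u,\,f_u(\rho),\,f(\rho)-f_u(\rho)}.\]
They have action $f(\rho)$ by Lemma \ref{lem:action}. They are the round circles $[f(\rho),\cdot]$ when $u=0$, and also when $\rho$ is near $[r,a]$. Lemma \ref{lem:loops} gives a smooth family of immersions $j_u\colon Q\to\C^2$ with $j_u^*\omega=e_0^*\omega$. We have $j_0=e_0$, and $j_u=e_0$ for $\rho$ near $[r,a]$.

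Let $M:=\{|\vartheta|\le\kappa,\ \rho\le r\}\subset Q$. Since $N_{s_u}$ is invariant under $\psi_{s_u}^t$, we have $j_u(M)\subset N_{s_u}\times D(r)$. Define
\[e_u:=\begin{cases}\Lambda_{s_u}\circ j_u&\text{on }M,\\ j_u&\text{on }Q\setminus M.\end{cases}\]
For $u=0$ this is our original map $e_0$.

\emph{The maps $e_u$ form a smooth family of immersions.} At points of $M$ with $|\vartheta|=\kappa$ or $\rho=r$, the first component of $j_u$ is $[f_u(\rho),\vartheta]$. Its angle lies in $[-\kappa,\kappa]$, so $e_u=j_u$ near these points. Consequently, near any point of $[0,1]\times Q$ the family is given either by $j_u$ or by $F_{s_u}\circ j_u$. This also shows that $e_u^*\omega=e_0^*\omega$.

\emph{Each $e_u$ is injective.} The second component of $j_u$ determines $\rho$. For fixed $\rho$, the loop $\gamma_u(\rho,\cdot)$ is injective on $|\vartheta|\le\kappa$. So $j_u$ is injective on $M$, and so is $e_u$ by Lemma \ref{lem:overpass}. On $Q\setminus M$, the first component of $e_u$ is $[f_u(\rho),\vartheta]$, so $e_u$ is injective there as well. Finally, a point of $e_u(Q\setminus M)$ has
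\[r+4\eta<\mu_1<s_u,\qquad\mu_2\le a,\qquad\text{and}\qquad|\theta_1|>\kappa\ \text{ or }\ \mu_2>r.\]
By Lemma \ref{lem:overpass}, part \ref{it:avoid}, it does not lie in $e_u(M)$.

\emph{The isotopy is exact.} The form $e_u^*\lambda-e_0^*\lambda$ is closed, and it vanishes near $\partial Q$. As $H_1(\partial Q)\to H_1(Q)$ is onto, the form is exact. Lemma \ref{lem:extension} now provides $\phi\in\Ham(\C^2)$ with $\phi\circ e_0=e_1$.

\emph{The image of $e_1$ is small.} On $e_1(Q\setminus M)$ we have $\mu_1<c+\eta$ and $\mu_2\le a$. For $e_1(M)$ we apply Lemma \ref{lem:overpass}, part \ref{it:bounds}, with $s=c+\eta$ and $\tau=r+\eta$. In both cases
\[\mu_1\le c+r+4\eta,\qquad\mu_2\le a+r+3\eta,\qquad\mu_1+\mu_2\le a+c+r+6\eta.\]
Since $6\eta\le\epsilon$, the theorem follows.
\end{proof}

\section{Brendel tori in \texorpdfstring{$\C^3$}{C3}}\label{sec:Brendel}

We recall the construction from \cite{Bre25}, in the coordinates of \cite[Section 4 and Appendix B]{KY25}. Let $k\ge2$. The map $\nu:=(\mu_1+k\mu_3,\ \mu_2-\mu_3)$ generates the $T^2$-action
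\begin{equation}\label{eq:action}
(\alpha,\beta)\cdot(z_1,z_2,z_3)=\left(e^{2\pi i\alpha}z_1,\ e^{2\pi i\beta}z_2,\ e^{2\pi i(k\alpha-\beta)}z_3\right).
\end{equation}
For $A>0$, exactly two orbits in $\nu^{-1}(A,0)$ are not free, namely those with $z_2=z_3=0$ and with $z_1=0$. Let $Z_A$ be their complement in $\nu^{-1}(A,0)$. The map
\[p\colon Z_A\to D^*:=\left\{w\in\C\,\middle|\,0<\pi|w|^2<\tfrac Ak\right\},\qquad p(z):=[\mu_3,\ \theta_2+\theta_3-k\theta_1],\]
is the quotient map of the action. It identifies the reduced space with $D^*$, since $\omega=d\mu_3\wedge d(\theta_2+\theta_3-k\theta_1)$ on $Z_A$.

Let $0<b\le a$ and $A=b+ka$. The \emph{Brendel torus} is
\[\Upsilon_k(a,b):=p^{-1}(\Gamma),\]
where $\Gamma\subset D^*$ is an embedded circle that bounds a disk of area $a$ in $D^*$. Brendel's parameters are $(a_1,a_2)=(A,a)$. Compactly supported Hamiltonian isotopies of $D^*$ lift to $\C^3$, so the Hamiltonian isotopy class of the torus does not depend on $\Gamma$. The torus is monotone exactly when $a=b$, and the normalized one is
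\[\Upsilon_k:=\Upsilon_k(1,1).\]

\subsection{What the choice of curve can achieve}

\begin{prop}\label{prop:equivariant}
Among all curves $\Gamma$ that define $\Upsilon_k$, the infimum of the numbers $R$ with $p^{-1}(\Gamma)\subset B^6(R)$ is $k+\frac2k$.
\end{prop}

\begin{proof}
On $Z_{k+1}$ we have $\mu_1+\mu_2+\mu_3=k+1-(k-2)\pi|w|^2$, where $w=p(z)$. Let $m$ be the minimum of $\pi|w|^2$ on $\Gamma$. The disk bounded by $\Gamma$ has area $1$ and lies in the annulus $m\le\pi|w|^2<1+\frac1k$, so $m<\frac1k$. Conversely, for every $0<m<\frac1k$ this annulus contains a disk of area $1$. The infimum is therefore $k+1-\frac{k-2}k=k+\frac2k$.
\end{proof}

\subsection{Squeezing}

\begin{prop}\label{prop:squeeze}
Put $d:=k(a-b)$. For every $\epsilon>0$, the torus $\Upsilon_k(a,b)$ is Hamiltonian isotopic into
\[\Big(B^4(a+2b+d+\epsilon)\cap\big(D(2b+d+\epsilon)\times D(a+b+\epsilon)\big)\Big)\times D(a+\epsilon).\]
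In particular, $\size(\Upsilon_k(a,b))\le2a+2b+k(a-b)$.
\end{prop}

\begin{proof}
Choose $\delta>0$ with $(k+1)\delta<b$ and $k^2\delta<\epsilon/2$. The open disk of area $a+\delta$ with a radius removed is a simply connected subset of $D^*$ of area $a+\delta$. As in \cite[Proposition 4.1]{KY25}, we take $\Gamma$ in this subset. On $p^{-1}(\Gamma)$ we then have $\mu_2=\mu_3\le a+\delta$, so
\[\Upsilon_k(a,b)\subset Q_f\times D(a+\delta),\qquad f\colon[0,a+\delta]\to\R,\quad f(\rho):=b+k(a-\rho).\]
The minimum of $f$ is $b-k\delta$. Thus Theorem \ref{thm:fold} applies, with $a+\delta$ in the role of $a$, and with
\[r:=b-(k+1)\delta,\qquad c=f(r)=b+d+k(k+1)\delta.\]
These values give
\[(a+\delta)+c+r=a+2b+d+k^2\delta,\qquad c+r<2b+d+k^2\delta,\qquad(a+\delta)+r<a+b.\]
Let $\phi\in\Ham(\C^2)$ be given by Theorem \ref{thm:fold} for $\epsilon/2$. Then $\phi\times\operatorname{id}_\C$ maps $\Upsilon_k(a,b)$ into the required set. Cutting off its Hamiltonian for large $|z_3|$ makes it compactly supported.
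\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\Upsilon_k$, take $a=b=1$ in Proposition \ref{prop:squeeze}. For $\TAu(k)$, use Theorem \ref{thm:same}, which is proved in the next section. The target is contained in $B^6(4+2\epsilon)$, so $\size(L)\le4$. The lower bound is \eqref{eq:CM}.
\end{proof}

\begin{remark}\label{rem:sharp}
The constant $3$ in the four-dimensional step is asymptotically optimal. For $a=b=1$, the solid torus $Q_f$ contains $T(2\rho,\rho)$ with $\rho=\frac{k+1}{k+2}$. By \eqref{eq:HO}, $\size(Q_f)\ge3\,\frac{k+1}{k+2}$.
\end{remark}

\section{Auroux's tori}\label{sec:Auroux}

Auroux's torus is constructed for a nonstandard K\"ahler form on $\C^3$, and is then carried to the standard form by Moser's method. We deform his construction until it becomes invariant under the action \eqref{eq:action}. We use his convention that $\Phi_{\mathrm{st}}:=\frac14|z|^2$ has $dd^c\Phi_{\mathrm{st}}=\omega$.

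\subsection{Moser's method in families}

By a \emph{pair} $(\Phi,L)$ we mean a smooth strictly plurisubharmonic function $\Phi$ on $\C^3$, together with a torus $L$ that is a monotone Lagrangian for $dd^c\Phi$. The following construction is the one in \cite[Section 4]{Aur15}.

Suppose that $L\subset\{|z|\le R\}$. If $C$ is large, then $\zeta:=C\Phi_{\mathrm{st}}-\Phi$ satisfies
\begin{equation}\label{eq:barrier}
\max_{|z|\le R}\zeta<\min_{|z|=2R}\zeta.
\end{equation}
The forms $\omega_t:=dd^c(\Phi+t\zeta)$, $0\le t\le1$, are K\"ahler. Let $\Psi_t$ be the isotopy generated by minus the gradient of $\zeta$ with respect to the metric of $\omega_t$. By \cite[Lemma 2]{Aur15}, $\Psi_t^*\omega_t=\omega_0$ wherever $\Psi_t$ is defined. The function $\zeta$ does not increase along trajectories, so \eqref{eq:barrier} shows that $\Psi_t$ is defined on $\{|z|\le R\}$ for all $t\in[0,1]$. Thus $\Psi_1(L)$ is a monotone Lagrangian torus in the standard $\C^3$. Let $\mathcal N_C(\Phi,L)$ be its normalized dilate.

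\begin{lemma}\label{lem:moser}
The construction has the following properties.
\begin{enumerate}
\item\label{it:path} If two pairs are joined by a piecewise smooth path of pairs, then for all large $C$ their images under $\mathcal N_C$ are Hamiltonian isotopic.
\item\label{it:linear} If $\Phi=\sum_jc_j|z_j|^2$, then $\mathcal N_C(\Phi,L)$ is obtained from $L$ by the positive rescaling of the coordinates that makes the form standard and the torus normalized.
\item\label{it:equiv} If $\Phi$ and $L$ are invariant under \eqref{eq:action} and the action on $L$ is free, then the action preserves $\mathcal N_C(\Phi,L)$ and is free on it.
\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{it:path}, one value of $R$ and every large $C$ satisfy \eqref{eq:barrier} along the whole path. We obtain a piecewise smooth path of normalized tori. The Maslov class is constant along it, and hence so is the class of $\lambda$. Now apply Lemma \ref{lem:extension}. In \ref{it:linear}, the gradient fields are real diagonal linear maps, and so is $\Psi_1$. In \ref{it:equiv}, $\Psi_t$ is equivariant.
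\end{proof}

\subsection{Correspondence with Brendel tori}

\paragraph{The construction}
Write $(z_1,z_2,z_3)=(z,x,y)$, and fix Auroux's constant $c\gg1$; we only use that $c\ge2$. For $\sigma\in[0,1]$ put
\[h_\sigma(z,w):=cz^k+c^{-1}w-\sigma.\]
The equation $xy=h_\sigma(z,w)$ defines $w=c(xy+\sigma)-c^2z^k$ as a holomorphic function on $\C^3$. For $\kappa>0$ set
\[\Phi_{\kappa,\sigma}:=\tfrac14\left(|z|^2+|w|^2+\kappa|x|^2+\kappa|y|^2\right).\]
We use three facts from \cite[Sections 2 and 3.3]{Aur15}. They are stated there for $\sigma=1$, and their proofs do not use the value of the constant term.
\begin{itemize}
\item The reduction of $\{|x|=|y|\}$ by the circle action $(e^{i\beta}x,e^{-i\beta}y)$ is $\C^2$, with coordinates $(z,w)$. Where $h_\sigma\ne0$, the restriction of $d^c\Phi_{\kappa,\sigma}$ to $\{|x|=|y|\}$ is the pullback of
\[\lambda_{\kappa,\sigma}:=d^c\left(\tfrac14|z|^2+\tfrac14|w|^2+\tfrac\kappa2|h_\sigma|\right).\]
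\item Let $\Theta_{\kappa,\sigma}$ be the isotopy, with time parameter $\kappa$, generated by minus the gradient of $\frac12|h_\sigma|$ for the metric of $d\lambda_{\kappa,\sigma}$. On a compact subset of $\{h_\sigma\ne0\}$ it is defined for small $\kappa$, and $\Theta_{\kappa,\sigma}^*\lambda_{\kappa,\sigma}-\lambda_{0,\sigma}$ is exact.
\item The lift to $\{|x|=|y|\}$ of a Lagrangian torus in $\{h_\sigma\ne0\}$ is a Lagrangian torus.
\end{itemize}
On $T_{\mathrm{std}}:=\{|z|=|w|=1\}$ we have $|h_\sigma|\ge c-c^{-1}-1>0$ for all $\sigma$. So for $\kappa$ small, uniformly in $\sigma$, we get a smooth family of Lagrangian tori
\[T_{\kappa,\sigma}:=\left\{(z,x,y)\,\middle|\,|x|=|y|,\ (z,w)\in\Theta_{\kappa,\sigma}(T_{\mathrm{std}})\right\}.\]

Auroux fixes a small $\kappa=\kappa_0$ and proves that $T_{\kappa_0,1}$ is monotone. In \cite[Section 4]{Aur15} he joins $(\Phi_{\kappa_0,1},T_{\kappa_0,1})$ by a smooth path of pairs to a pair whose potential has the form $\sum_jc_j|z_j|^2$. The torus $\TAu(k)$ is obtained from this last pair by rescaling the coordinates.

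\begin{proof}[Proof of Theorem \ref{thm:same}]
By the first two facts above, the periods of $d^c\Phi_{\kappa,\sigma}$ on $T_{\kappa,\sigma}$ do not depend on $(\kappa,\sigma)$. The Maslov class is also constant in the family. So all the tori $T_{\kappa,\sigma}$ are monotone.

Run Auroux's path backwards, then decrease $\kappa$ from $\kappa_0$ to a sufficiently small value with $\sigma=1$, and then decrease $\sigma$ to $0$. By Lemma \ref{lem:moser}, parts \ref{it:path} and \ref{it:linear}, $\TAu(k)$ is Hamiltonian isotopic to
\[L:=\mathcal N_C(\Phi_{\kappa,0},T_{\kappa,0})\]
for large $C$.

For $\sigma=0$, the action \eqref{eq:action} multiplies $z$ by $e^{2\pi i\alpha}$, and it multiplies both $w$ and $h_0$ by $e^{2\pi ik\alpha}$. It therefore preserves $\Phi_{\kappa,0}$ and $T_{\mathrm{std}}$, and it commutes with $\Theta_{\kappa,0}$. So it preserves $T_{\kappa,0}$. It is free on this torus, since none of $z,x,y$ vanishes there. By Lemma \ref{lem:moser}, part \ref{it:equiv}, $L$ is a union of free orbits.

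Since $L$ is an invariant connected Lagrangian, $\nu$ is constant on $L$. The two components of $\nu$ are the actions of the orbits of the two circle factors. The Maslov indices of these orbits are twice the sums of the weights, that is, $2(k+1)$ and $0$. As $L$ is normalized, $\nu(L)=(k+1,0)$. Hence $L\subset Z_{k+1}$, and $L=p^{-1}(\Gamma)$ for an embedded circle $\Gamma\subset D^*$.

Suppose that $\Gamma$ surrounds the puncture and encloses area $\rho$. It is then Hamiltonian isotopic in $D^*$ to a round circle, so $L$ is Hamiltonian isotopic to $T(k+1-k\rho,\rho,\rho)$. Monotonicity forces $\rho=1$. But the Clifford torus has three classes of Maslov index two with a nonzero disk count, while $\TAu(k)$ has $k+2\ge4$ such classes \cite[Theorem 1]{Aur15}. This is a contradiction.

So $\Gamma$ bounds a disk in $D^*$. A lift of this disk to $Z_{k+1}$ has the same area. It has Maslov index $2$, because the orbit directions extend over it and do not contribute. As $L$ is normalized, the disk has area $1$. Thus $L=\Upsilon_k$.
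\end{proof}

\subsection{Open questions}\label{sec:questions}

Combining \eqref{eq:CM}, Proposition \ref{prop:equivariant}, and Theorems \ref{thm:main} and \ref{thm:same}, we have
\[3\le\size(\TAu(k))=\size(\Upsilon_k)\le\min\left\{4,\ k+\tfrac2k\right\}.\]
This determines the size only for $k=2$. By Remark \ref{rem:sharp}, a substantial improvement for large $k$ cannot come from squeezing $Q_f$ into a smaller ball.

\begin{question}
Does $\size(\Upsilon_k)$ tend to $4$ as $k\to\infty$?
\end{question}

In the non-monotone case our bound contains the term $k(a-b)$. It appears because the disk that travels along the frame must have area less than $\min f$.

\begin{question}
For fixed $b<a$, is $\size(\Upsilon_k(a,b))$ bounded in $k$?
\end{question}

Theorem \ref{thm:main} removes the natural candidates for a negative answer to our last question.

\begin{question}
Is the size of normalized monotone Lagrangian tori in $\C^3$ bounded?
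\end{question}

\appendix

\section{Displacing a disk slowly}

The following lemma is a variant of the plane constructions used in symplectic folding \cite{Sch05}.

\begin{lemma}\label{lem:disk}
Let $0<r\le a$ and $\eta>0$. There is a smooth function $H\colon\C\to\R$ with complete flow $\varphi^t$ such that $|H|<\frac12$ on $D(r)$,
\[\varphi^t(D(r))\subset D(a+t+2\eta)\quad\text{for }0\le t\le r+\eta,\qquad\text{and}\qquad\varphi^{r+\eta}(D(r))\cap D(a)=\emptyset.\]
\end{lemma}

\begin{proof}
Use coordinates $(x,y)$ on $\C$. Choose a smooth closed disk $E$ of area $r$ in the open rectangle $(0,r+\frac\eta2)\times(-\frac12,\frac12)$. For $0\le j\le\lceil(r+\eta)/\eta\rceil$ consider the rectangles
\[R_j:=\left[r-a,\ r+\tfrac\eta2+j\eta\right]\times\left[-\tfrac12,\tfrac12\right],\]
of area $a+\frac\eta2+j\eta$. Enlarge them slightly to smooth closed disks $E_j\supset R_j$, each contained in the interior of the next, such that
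\[\operatorname{area}(E_j)<a+(j+1)\eta\qquad\text{and}\qquad E_0\subset\{x<r+\eta\}.\]
By Moser's theorem, there is an area and orientation preserving diffeomorphism $S$ of $\C$ that takes the concentric round disks of the same areas to the nested disks $E\subset E_0\subset E_1\subset\dotsb$.

Put $H:=-y\circ S$. Then $|H|<\frac12$ on $D(r)=S^{-1}(E)$, and $S$ conjugates $\varphi^t$ to the translation by $(t,0)$. For $j=\lceil t/\eta\rceil$ we have $E+(t,0)\subset R_j$. Hence
\[\varphi^t(D(r))\subset D(a+(j+1)\eta)\subset D(a+t+2\eta).\]
Finally, $E+(r+\eta,0)$ lies in $\{x>r+\eta\}$. So it is disjoint from $E_0$, which contains $S(D(a))$.
\end{proof}

\section{Extending exact isotopies}

The next lemma is standard. We give the proof because we apply it to a hypersurface with boundary.

\begin{lemma}\label{lem:extension}
Let $Q$ be a compact connected manifold, possibly with boundary. Let $e_u\colon Q\to\C^n$, $u\in[0,1]$, be a smooth family of embeddings such that each $e_u^*\lambda-e_0^*\lambda$ is exact. Then there is a compactly supported Hamiltonian isotopy $\phi_u$ with $\phi_u\circ e_0=e_u$.
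\end{lemma}

\begin{proof}
Let $X_u:=\partial_ue_u$, a vector field along $e_u(Q)$. Since
\[\partial_u(e_u^*\lambda)=d\big(\lambda(X_u)\big)+e_u^*(\iota_{X_u}\omega)\]
is exact, we have $e_u^*(\iota_{X_u}\omega)=-dh_u$ for a smooth family of functions $h_u$ on $Q$. So the values $h_u$ and the covectors $-\iota_{X_u}\omega$ define a consistent $1$-jet along $e_u(Q)$.

Near each point of the trace of the isotopy in $[0,1]\times\C^n$, choose coordinates that straighten $e_u(Q)$. In these coordinates the jet is realized by a function that is affine in the normal variables. Glue the local functions with compactly supported cutoff functions whose sum is $1$ near the trace. All the local functions have the same $1$-jet along $e_u(Q)$, so the glued function $K_u$ has this jet too. Its Hamiltonian vector field equals $X_u$ along $e_u(Q)$, and its flow is the required isotopy.
\end{proof}

\phantomsection
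\end{document}
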